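\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Hol}{\mathcal H(\D)}
\newcommand{\TT}{\mathcal T(A^p_\omega)}
\newcommand{\Ai}{\mathcal A_\infty(\D)}
\newcommand{\Dy}{\mathscr D}
\newcommand{\RR}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\Ar}{\mathsf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Radicality for non-radial weights]{The radicality property and the Calder\'on formula on Bergman spaces with non-radial weights}
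\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H20, 47G10, 30H35, 42B25}
\keywords{Volterra-type operator, radicality property, non-radial weight, non-tangential maximal function, John domain}

\begin{abstract}
Cascante, F\`abrega, Pascuas and Pel\'aez asked for which weights the space $\TT$ of symbols of bounded Volterra operators on $A^p_\om$ has the radicality property, and proved that it does for every radial weight. We answer the question, with no symmetry or smoothness assumption on $\om$, whenever integration is bounded on $A^p_\om$ and either the norms of the point evaluations have bounded hyperbolic oscillation, or $\om$ is doubling and the polynomials are dense. Radicality is then equivalent to each of the following: the inclusion $BMOA\subset\TT$, the non-tangential maximal theorem, and the Calder\'on formula. For $p>1$ these reduce to a single pointwise estimate. We describe $\TT$ in this situation and identify the $A_\infty$ condition on the weight which governs it. For the Bergman space of a simply connected domain the condition says that the domain is a John domain.
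\end{abstract}
\maketitle

\section{Introduction}

We write $\Hol$ for the space of analytic functions on the unit disc $\D$, and $dA=dx\,dy/\pi$. A \emph{weight} is an integrable function $\om\ge0$ on $\D$ with $\om(\D)>0$, where $\om(E)=\int_E\om\,dA$. For $0<p<\infty$, $\|\cdot\|_p$ is the quasi-norm of $L^p_\om=L^p(\om\,dA)$, and $A^p_\om=L^p_\om\cap\Hol$. Each $g\in\Hol$ induces the Volterra-type operator
\[
T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta ,
\]
and $\TT$ consists of those $g$ for which its norm $\|T_g\|$ on $A^p_\om$ is finite. A space $X\subset\Hol$ has the \emph{radicality property} if $g\in\Hol$ and $g^n\in X$ imply $g^m\in X$ for $1\le m<n$. For the Bloch space $\mathscr B$ this property is a basic tool in the study of compositions of analytic paraproducts \cite{ACFPP}. Cascante, F\`abrega, Pascuas and Pel\'aez proved the following.

\begin{lettertheorem}[\cite{CFPP}]\label{thm:A}
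If $\om$ is radial and $0<p<\infty$, then $\TT$ has the radicality property, and $\|T_{g^m}\|^{1/m}\lesssim\|T_{g^n}\|^{1/n}$ for $m<n$.
\end{lettertheorem}

Here $X\lesssim Y$ means $X\le CY$ with $C$ independent of the functions, points and arcs involved, and $X\simeq Y$ means $X\lesssim Y\lesssim X$. The problem raised in \cite{CFPP} is not restricted to radial weights:
\begin{quote}
\emph{Determine the weights for which $\TT$ has the radicality property.}
\end{quote}
The proof of Theorem~\ref{thm:A} rests on the non-tangential maximal theorem and on the Calder\'on formula, both obtained by integrating Hardy space estimates over circles. Outside the radial case, radicality is known when $\TT=\mathscr B$, as for Bekoll\'e--Bonami weights; see \cite{AC,APR,PR2} for the underlying Littlewood--Paley formulas. We shall see that, in two large classes of weights, radicality is in fact \emph{equivalent} to each of those two analytic tools.

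For an arc $I\subset\T$ of normalized length $|I|$ and midpoint $\xi_I$, put $a_I=(1-|I|)\xi_I$ and
\[
S(I)=\{r\xi:\xi\in I,\ 1-|I|\le r<1\},\qquad Q(I)=\{z\in S(I):|z|<1-|I|/2\}.
\]
We write $S(z)=S(I)$ if $z=a_I$, and $tI$ for the concentric arc of length $\min(t|I|,1)$. The weight is \emph{doubling} if $\om(S(2I))\lesssim\om(S(I))$. For $\zeta\in\D$ let $\Gamma(\zeta)=\bigcup\{Q(I):\zeta\in S(I)\}$ and
\[
Nf(\zeta)=\sup_{\Gamma(\zeta)}|f|,\qquad \Ar f(\zeta)=\Bigl(\int_{\Gamma(\zeta)}|f'|^2dA\Bigr)^{1/2}.
\]
Let $\beta$ be the hyperbolic distance, with $\beta(0,r)=\log\frac{1+r}{1-r}$, and let
\[
\kappa(z)=\sup\{|f(z)|:f\in A^p_\om,\ \|f\|_p\le1\}.
\]
We work under either of the following hypotheses.
\begin{itemize}
\item[(R)] $\kappa$ is finite, and $\kappa(z)\lesssim\kappa(w)$ whenever $\beta(z,w)\le1$.
\item[(D)] $\om$ is doubling and the polynomials are dense in $A^p_\om$.
\end{itemize}
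Neither asks for any local regularity of $\om$, which may vanish on large sets.

\begin{theorem}\label{thm:main}
Let $0<p<\infty$ and assume \textup{(R)} or \textup{(D)}. The following are equivalent.
\begin{enumerate}[label={\sf\alph*)},leftmargin=*]
\item $\TT$ contains the function $z$ and has the radicality property.
\item $BMOA\subset\TT$.
\item $\|Nf\|_p\lesssim\|f\|_p$ for $f\in\Hol$.
\item $\|f\|_p\simeq|f(0)|+\|\Ar f\|_p$ for $f\in\Hol$.
\end{enumerate}
They imply, and for $p>1$ they are equivalent to,
\begin{enumerate}[label={\sf\alph*)},leftmargin=*,start=5]
\item $|f(z)|^p\,\om(S(z))\lesssim\|f\|_p^p$ for $f\in A^p_\om$ and $z\in\D$.
\end{enumerate}
If {\sf a)} holds, then for $f,g\in\Hol$ and $1\le m<n$,
\begin{gather}
\|T_g\|^2\simeq\sup_I\frac1{\om(S(I))}\int_{S(I)}|g'(z)|^2\,\om(S(z))\,dA(z),\label{eq:desc}\\
\|T_{g^m}f\|_p\lesssim\|f\|_p^{1-m/n}\,\|T_{g^n}f\|_p^{m/n}.\label{eq:rad}
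\end{gather}
\end{theorem}

For radial doubling weights, \eqref{eq:desc} is the description of Pel\'aez and R\"atty\"a; see \cite{PR} and \cite[Section 6]{CFPP}. Korhonen and R\"atty\"a \cite{KR} asked whether the non-tangential maximal operator is bounded on $A^p_\om$ for non-radial doubling weights, and a sufficient condition for a related maximal estimate appears in \cite{FGHZ}. Our proof of the implications among {\sf c)}, {\sf d)} and {\sf e)} uses only doubling. Thus, for $p>1$, {\sf e)} is the exact criterion in their question. (Their approach region at $\zeta$ lies in $\Gamma(\zeta)$ and contains $a_I$ when $\zeta\in S(I/100)$, so the difference between the regions is immaterial.)

The second result expresses these properties in terms of the weight. We write $\om\in\Ai$ if $\om$ is doubling and, for some $0<\theta\le1$,
\begin{equation}\label{eq:Ainf}
\sum_j\om(S(I_j))\lesssim\Bigl(\frac{\sum_j|I_j|}{|I|}\Bigr)^{\theta}\om(S(I))
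\end{equation}
whenever the $I_j$ are disjoint dyadic subarcs of a dyadic arc $I$. For instance, $\Ai$ contains every product $v(|z|)w(z/|z|)$ of a radial doubling weight and a Muckenhoupt $A_\infty$ weight. We say that $\om$ has \emph{bounded hyperbolic oscillation} if $\om(z)\simeq\om(w)$ for $\beta(z,w)\le1$.

\begin{theorem}\label{thm:geo}
In the setting of Theorem~\ref{thm:main}, condition {\sf a)} implies that $\om\in\Ai$ and that the polynomials are dense in $A^p_\om$. Conversely, these two properties imply {\sf a)}--{\sf e)} in each of the following cases:
\begin{enumerate}[label={\sf\roman*)},leftmargin=*]
\item $p>1$, and either \textup{(R)} holds or $\om$ has bounded hyperbolic oscillation;
\item $p\ge p_0$, where $p_0$ depends only on the $\Ai$ constants of $\om$.
\end{enumerate}
\end{theorem}

The first step from algebra to analysis needs neither (R) nor (D).

\begin{theorem}\label{thm:dich}
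Let $\om$ be any weight, $0<p<\infty$, and assume that $z\in\TT$. Then exactly one of the following holds.
\begin{enumerate}[label={\sf\roman*)},leftmargin=*]
\item $\|T_g\|\lesssim\|g\|_{BMOA}$ for all $g\in BMOA$.
\item Some $g$ in the disc algebra satisfies $g\notin\TT$, while $g^n\in\TT$ for every $n\ge2$.
\end{enumerate}
\end{theorem}

The main difficulty in Theorem~\ref{thm:main} is {\sf b)}$\Rightarrow${\sf c)}, since neither rotations nor a local sub-mean value inequality for $\om$ are available. We first recover the values of $f$ from finitely many functions $T_gf$. This gives {\sf e)} and a weak type maximal inequality. Random symbols then show that $L$ consecutive dyadic levels of $Nf$ cost only $L^{1/2}$. On the other hand, $f$ can be cut off analytically to those levels with a relative error of order $L^{-1}$. The gap between the two exponents yields the strong inequality.

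We do not obtain a characterization among all weights. Proposition~\ref{prop:example} shows that {\sf b)}$\Rightarrow${\sf a)} is false if both (R) and (D) are dropped.

Section~\ref{sec:prel} contains the real variable estimates. Theorems~\ref{thm:dich}, \ref{thm:main} and~\ref{thm:geo} are proved in Sections~\ref{sec:dich}, \ref{sec:main} and~\ref{sec:geo}. Section~\ref{sec:further} treats John domains, recovers Theorem~\ref{thm:A}, and gives the counterexample.

\section{Preliminary results}\label{sec:prel}

\subsection{The dyadic decomposition}
Let $\Dy$ be the family of half-open dyadic arcs, including $\T$, whose endpoint is $1$. The sets $Q(I)$, $I\in\Dy$, partition $\D$. Two dyadic arcs $I,J$ are \emph{neighbours} if the closures of $Q(I)$ and $Q(J)$ meet. In that case $|I|/2\le|J|\le2|I|$. Let $\mathscr E(I)$ consist of the dyadic subarcs of $I$ which share an endpoint with $I$. It has at most two arcs of each length, and
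\begin{equation}\label{eq:edge}
\text{if $J\subset I$ has a neighbour not contained in $I$, then $J\in\mathscr E(I)$.}
\end{equation}
A \emph{tree with top $I$} is a family $\RR$ of dyadic subarcs of $I$ such that $J\in\RR$ and $J\subset J'\subset I$, $J'\in\Dy$, imply $J'\in\RR$. Its \emph{exit arcs} are the maximal dyadic subarcs of $I$ not in $\RR$.

Fix small hyperbolic neighbourhoods $Q^*(I)$ of $Q(I)$, all of the same radius, and a smooth partition of unity $\{\eta_I\}_{I\in\Dy}$ with $\eta_I\gtrsim1$ on $Q^*(I)$ and $|\nabla^k\eta_I|\lesssim|I|^{-k}$ for $k=1,2$. We arrange that $\operatorname{supp}\eta_I$ is within hyperbolic distance $1$ of $Q(I)$ and meets $\operatorname{supp}\eta_J$ only if $I,J$ are neighbours.

For any arc $I$ put $\psi_I(z)=|I|/(1-\overline{a_I}z)$. Then $|\psi_I|\le1$, $|\psi_I|\gtrsim1$ on $S(I)$, and $|\psi_I|\lesssim1/t$ outside $S(tI)$ for $t\ge1$. Since $e^{\beta(z,w)}\simeq|1-\overline wz|^2/((1-|z|)(1-|w|))$, we also have
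\begin{equation}\label{eq:incl}
S(I)\subset S(Ce^{\beta(z,w)}J)\qquad(z\in Q(I),\ w\in Q(J)).
\end{equation}

For a continuous function $f$ put $m_I(f)=\sup_{Q(I)}|f|$. For $R\ge0$, let $N_Rf(\zeta)$ be the supremum of $|f|$ over the points within hyperbolic distance $R$ of $\bigcup\{Q(I):I\in\Dy,\ \zeta\in S(I)\}$. Thus $N_0f=\sup_{I\in\Dy}m_I(f)\one_{S(I)}$, and $|f|\le N_0f\le Nf\le N_Rf$ for an absolute $R$. We also use the regularization
\[
f^\#(z)=\sup_{w\in\D}|f(w)|e^{-\tau\beta(z,w)},\qquad N^\#f=N_0(f^\#).
\]
Throughout, $\tau$ and the integer $M\ge\tau$ are sufficiently large constants, depending only on $p$ and $\om$.

\subsection{Doubling weights}
In this subsection $\om$ is doubling, so that $\om(S(tI))\lesssim t^d\om(S(I))$ for some $d>0$ and all $t\ge1$. By Vitali's covering argument, the operator
\[
\M h(\zeta)=\sup_{I:\,\zeta\in S(I)}\frac1{\om(S(I))}\int_{S(I)}|h|\,\om\,dA
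\]
is of weak type $(1,1)$ and is bounded on $L^s_\om$ for $s>1$. Summing over the squares $S(2^jI)$ gives
\begin{equation}\label{eq:loc}
\|f\psi_I^M\|_p^p\lesssim\om(S(I))\inf_{S(I)}\M(|f|^p).
\end{equation}
The set $\{N_0f>\lambda\}$ is a disjoint union of squares $S(J)$, and by \eqref{eq:incl} the squares $S(Ce^RJ)$ cover $\{N_Rf>\lambda\}$. Hence
\begin{equation}\label{eq:aperture}
\om(N_Rf>\lambda)\lesssim e^{dR}\,\om(N_0f>\lambda).
\end{equation}
In particular $\|Nf\|_p\simeq\|N_0f\|_p$. Since $N^\#f\le\sup_{R=1,2,\dots}e^{-\tau(R-1)}N_Rf$, we also get
\begin{equation}\label{eq:sharp}
\|N^\#f\|_q\lesssim\|N_0f\|_q\quad\text{uniformly for }p/2\le q\le p,
\end{equation}
and the same estimate in $L^{p,\infty}_\om$. The next lemma is the change of aperture argument of \cite{CMS}.

\begin{lemma}\label{lem:ap}
Let $0<s<\infty$, $t\ge1$, $\lambda_I\ge0$ and $G=\sum_{I\in\Dy}\lambda_I\one_{S(I)}$. Then $\widetilde G=\sum\lambda_I\one_{S(tI)}$ satisfies $\|\widetilde G\|_s\lesssim t^{d\max(1,1/s)}\|G\|_s$. Consequently $\|\sum\lambda_I|\psi_I|^M\|_p\lesssim\|G\|_p$.
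\end{lemma}

\begin{proof}
For $h\ge0$ we have $\int h\widetilde G\,\om\,dA\lesssim t^d\int G\,\M h\,\om\,dA$, which settles $s\ge1$. For $s<1$ put $O=\{\M\one_{\{G>\lambda\}}>ct^{-d}\}$ with $c$ small. If $S(tI)\not\subset O$, then $G\le\lambda$ on at least half of the $\om$-mass of $S(I)$. Hence $\int_{\D\setminus O}\widetilde G\,\om\,dA\lesssim t^d\int_{\{G\le\lambda\}}G\,\om\,dA$, and
\[
\om(\widetilde G>\lambda)\lesssim t^d\Bigl(\om(G>\lambda)+\frac1\lambda\int_{\{G\le\lambda\}}G\,\om\,dA\Bigr).
\]
Integrate against $\lambda^{s-1}d\lambda$. For the last assertion use $|\psi_I|^M\lesssim\sum_{j\ge0}2^{-jM}\one_{S(2^jI)}$.
\end{proof}

For $f\in\Hol$ and $I\in\Dy$ put
\[
c_I(f)=\int_{Q(I)}|f'|^2dA,\qquad e_I(f)^2=\int_{Q^*(I)}|f'|^2dA,\qquad(\Ar_0f)^2=\sum_{I\in\Dy}e_I(f)^2\one_{S(I)}.
\]
Note that $|I|\sup_{Q(I)}|f'|\lesssim e_I(f)$. Both $(\Ar f)^2$ and $(\Ar_0f)^2$ lie between $\sum c_I(f)\one_{S(I)}$ and $C\sum c_I(f)\one_{S(CI)}$. So Lemma~\ref{lem:ap} gives
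\begin{equation}\label{eq:areas}
\|\Ar f\|_p\simeq\|\Ar_0f\|_p\simeq\Bigl\|\Bigl(\sum_{I\in\Dy}c_I(f)\one_{S(I)}\Bigr)^{1/2}\Bigr\|_p .
\end{equation}

\subsection{The area function and the maximal function}
Here $\om\in\Ai$. We adapt the good-$\lambda$ method, used for $A_\infty$ weights on the boundary by Gundy and Wheeden \cite{GW}. Area inequalities for subharmonic functions go back to McConnell \cite{Mc}.

\begin{lemma}\label{lem:good}
Let $\mu(I)$ denote either $|I|$ or $\om(S(I))$, and let $x_I,y_I\ge0$ for $I\in\Dy$. Assume that
\[
\sum_{J\in\RR}x_J\,\mu(J)\le\mu(I)\sup_{J\in\RR}y_J^2
\]
for every $I\in\Dy$ and every finite tree $\RR$ with top $I$. Then $X=(\sum x_I\one_{S(I)})^{1/2}$ and $Y=\sup y_I\one_{S(I)}$ satisfy $\|X\|_s\lesssim\|Y\|_s$ for $0<s<\infty$.
\end{lemma}

\begin{proof}
We may assume that only finitely many $x_I$ are non-zero. The set $\{X>\lambda\}$ is the union of the $S(I)$ with $I$ maximal such that $\sum_{J\supset I}x_J>\lambda^2$. Fix such an $I$, and let $\RR$ be the largest tree with top $I$ on which $y_J\le\gamma\lambda$, where $0<\gamma<1$. The set $S(I)\cap\{X>2\lambda,\ Y\le\gamma\lambda\}$ is covered by the $S(J)$ with $J\in\RR$ maximal such that $\sum_{J\subset J'\subset I}x_{J'}>3\lambda^2$. These arcs satisfy
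\[
3\lambda^2\sum_J\mu(J)\le\sum_{J'\in\RR}x_{J'}\mu(J')\le\gamma^2\lambda^2\mu(I).
\]
For either choice of $\mu$ we get $\om(X>2\lambda,\ Y\le\gamma\lambda)\lesssim\gamma^{2\theta}\om(X>\lambda)$. Take $\gamma$ small and integrate in $\lambda$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $U\ge0$ be smooth and subharmonic on $\D$. For each finite tree $\RR$ with top $I$,
\begin{equation}\label{eq:tree}
\sum_{J\in\RR}|J|\int_{Q^*(J)}\Delta U\,dA\lesssim|I|\,\sup_{J\in\RR}\ \sup_{\operatorname{supp}\eta_J}U .
\end{equation}
Consequently $\|(\sum_{J\in\Dy}\one_{S(J)}\int_{Q^*(J)}\Delta U\,dA)^{1/2}\|_p\lesssim\|N_0(U^{1/2})\|_p$.
\end{lemma}

\begin{proof}
Let $\chi=\sum_{J\in\RR}\eta_J$ and $V=(1-|z|^2)\chi$. The gradient of $\chi$ lives on the supports of those $\eta_J$, $J\in\RR$, for which $J$ has a neighbour $J'\notin\RR$. By \eqref{eq:edge}, either $J\in\mathscr E(I)$, or $J'\in\mathscr E(I')$ for an exit arc $I'$. These $J$ therefore have total length $\lesssim|I|$, and so $\int|\Delta V|\,dA\lesssim|I|$. The left side of \eqref{eq:tree} is $\lesssim\int V\Delta U\,dA=\int U\Delta V\,dA$, which proves \eqref{eq:tree}. The second claim follows from Lemma~\ref{lem:good} and \eqref{eq:aperture}.
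\end{proof}

\begin{proposition}\label{prop:cald}
If $\om\in\Ai$, then $\|Nf\|_p\simeq|f(0)|+\|\Ar f\|_p$ for $f\in\Hol$.
\end{proposition}

\begin{proof}
The estimate $\gtrsim$ is Lemma~\ref{lem:sub} for $U=|f|^2$. For the converse, let $\RR$ be a finite tree with top $I$, let $\Omega=\bigcup_{J\in\RR}Q(J)$, and let $u_J$ be the mean over $\xi\in J$ of $u((1-|J|)\xi)$. Green's formula gives, for smooth $u$,
\begin{equation}\label{eq:green}
\sum_{J\text{ exit}}|J|u_J=|I|u_I+\frac12\int_\Omega\Delta u\,\log\frac1{|z|}\,dA+O\Bigl(|I|\sup_\Omega(1-|z|)|\nabla u|\Bigr).
\end{equation}
Indeed, $\partial\Omega$ has length $\lesssim|I|$, and $\log|z|$ has zero normal derivative on its radial sides.

Assume $f(0)=0$. Define $X$ as $N_0f$, but using only arcs of length at least $2^{-k}$. Let $I$ be maximal among these arcs with $m_I(f)>\lambda$. Then $|f(a_I)|\le\lambda$. Put $h=f-f(a_I)$, and suppose that $\Ar_0f\le\gamma\lambda$ somewhere on $S(I)$, with $\gamma$ small. Then $m_I(h)\lesssim\gamma\lambda$. Let $\RR$ be the largest tree with top $I$ whose arcs $J$ satisfy
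\[
|J|\ge2^{-k},\qquad m_J(h)\le\lambda,\qquad\sum_{J\subset J'\subset I}e_{J'}(f)^2\le\gamma^2\lambda^2 .
\]
Each point of $S(I)\cap\{X>2\lambda,\ \Ar_0f\le\gamma\lambda\}$ lies in $S(J)$ for an exit arc $J$ with $m_J(h)>\lambda$ and $e_J(f)\le\gamma\lambda$. For such an arc $|h|\ge\lambda/2$ on $Q(J)$.

Apply \eqref{eq:green} to $u=|h|^2$. We have $\sum_{J\in\RR}|J|e_J(f)^2\le\gamma^2\lambda^2|I|$, and $(1-|z|)|\nabla u|\lesssim\gamma\lambda^2$ on $\Omega$. Hence those exit arcs have total length $\lesssim\gamma|I|$. By \eqref{eq:Ainf},
\[
\om(X>2\lambda,\ \Ar_0f\le\gamma\lambda)\lesssim\gamma^\theta\om(X>\lambda).
\]
Since $X$ is bounded, $\|X\|_p\lesssim\|\Ar_0f\|_p$. Let $k\to\infty$ and use \eqref{eq:areas}.
\end{proof}

\section{Proof of Theorem \ref{thm:dich}}\label{sec:dich}

The two alternatives clearly exclude each other. Let $s=\min(p,1)$, and let $M_c$ be multiplication by $c$, so that $\|M_c\|\le\|c\|_\infty$. The function $g\mapsto\|T_g\|^s$ is subadditive. By Fatou's lemma it is lower semicontinuous for locally uniform convergence. It is finite on polynomials, since $T_b=T_zM_{b'}$.

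Suppose first that $\|T_b\|\lesssim\|b\|_\infty$ for all polynomials $b$. Using Fej\'er means, the same holds on $H^\infty$. By the Fefferman--Stein decomposition \cite[Chapter VI]{Ga}, each $g$ with $\|g\|_{BMOA}\le1$ can be written as $g_1+ig_2$, with $g_j\in\Hol$ and $|\operatorname{Re}g_j|\le C$. Since $T_{g_j}=T_{e^{g_j}}M_{e^{-g_j}}$, alternative {\sf i)} holds.

Suppose now that the estimate fails. Consider the sequences $(b_n)$ of polynomials with $\|b_n\|_\infty\to0$ and $\sup_n\|T_{b_n}\|<\infty$, equipped with $\limsup_n\|T_{b_n}\|$. Factoring out null sequences and completing, we obtain a complete $s$-normed space $Z\ne\{0\}$. The map
\[
Wb(z)=\int_0^z\zeta b'(\zeta)\,d\zeta=zb(z)-\int_0^zb(\zeta)\,d\zeta
\]
induces a contraction on $Z$. By \.Zelazko's theorem \cite{Ze}, every element of a complete complex unital $s$-normed algebra has non-empty compact spectrum. Let $\zeta_0\in\overline\D$ be a boundary point of the spectrum of $W$. By the Neumann series the resolvent is unbounded near $\zeta_0$, so $\zeta_0$ is an approximate eigenvalue. Taking one term of an approximate eigenvector, scaling it and subtracting a constant, we find for all $R,\eps>0$ a polynomial $b$ with
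\begin{equation}\label{eq:hump}
b(\zeta_0)=0,\qquad\|b\|_\infty<\eps,\qquad\|T_b\|=R,\qquad\|T_bM_{z-\zeta_0}\|<\eps .
\end{equation}

We define $G_0=0$ and $G_j=G_{j-1}+b_j$, with $b_j$ as in \eqref{eq:hump} for parameters $R_j,\eps_j$. First take $R_j$ with $R_j^s>j^s+\|T_{G_{j-1}}\|^s$, which forces $\|T_{G_j}\|>j$. Write $G_{j-1}=(z-\zeta_0)q_j$. Then
\[
T_{G_j^2}-T_{G_{j-1}^2}=2T_{b_j}M_{z-\zeta_0}M_{q_j}+2T_{G_j}M_{b_j},
\]
and this has norm at most $2^{-j}$ if $\eps_j$ is small. By lower semicontinuity there is $r_j>0$ such that $\|T_g\|>j$ whenever $\|g-G_j\|_\infty\le r_j$. We also require $\eps_j\le2^{-j}\min(1,r_1,\dots,r_{j-1})$.

Then $g=\lim G_j$ is in the disc algebra, $\|T_g\|=\infty$ and $\|T_{g^2}\|<\infty$. Finally, $T_{g^n}=\frac n2T_{g^2}M_{g^{n-2}}$ is bounded for $n\ge2$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Consequences of the pointwise estimate}

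\begin{proposition}\label{prop:point}
Assume {\sf e)}, and that $\om$ is doubling or satisfies \textup{(R)}. Then $\om\in\Ai$, and
\begin{equation}\label{eq:weak}
\om(N^\#f>\lambda)\lesssim\lambda^{-p}\|f\|_p^p\qquad(f\in A^p_\om,\ \lambda>0).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Doubling.} Assume (R). Testing with $\psi_I^M$ gives
\[
\kappa(a_I)^{-p}\lesssim\sum_{j\ge0}2^{-jMp}\om(S(2^jI)).
\]
By {\sf e)} and (R), $\om(S(2^jI))\lesssim\kappa(a_{2^jI})^{-p}\lesssim2^{jd}\kappa(a_I)^{-p}$ for some $d$. If $Mp>d$, the tail of the series can be absorbed, so $\kappa(a_I)^{-p}\lesssim\om(S(2^{j_0}I))$ for a fixed $j_0$. Replacing $I$ by $2^{-j_0}I$ and using (R), we get $\kappa(a_I)^{-p}\simeq\om(S(I))$. Thus $\om$ is doubling.

\emph{Weak type.} By {\sf e)} and doubling, $m_I(f)^p\om(S(I))\lesssim\|f\|_p^p$. Apply this to $f\psi_I^M$ and use \eqref{eq:loc} to get $(N_0f)^p\lesssim\M(|f|^p)$. The weak form of \eqref{eq:sharp} gives \eqref{eq:weak}.

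\emph{Condition \eqref{eq:Ainf}.} Let $E=\bigcup I_j\subset I$ with $|E|\le\delta|I|$, and put $I'=2^{-l}I$. Let $B$ be the outer function with modulus $\eps<1$ on $E$ and $1$ elsewhere on $\T$. Then $|B|\le\eps^{c_0}$ on $\bigcup S(I_j)$ for an absolute $c_0>0$, and $|B(a_{I'})|\ge\eps^{2^{l+1}\delta}$. Apply {\sf e)} to $B\psi_{I'}^M$ at $a_{I'}$, and split the integral into $S(I)\setminus\bigcup S(I_j)$, $\bigcup S(I_j)$ and $\D\setminus S(I)$. This gives
\[
\eps^{2^{l+1}\delta p}\,\om(S(I'))\lesssim\om\Bigl(S(I)\setminus\bigcup S(I_j)\Bigr)+\bigl(\eps^{c_0p}+2^{-l(Mp-d)}\bigr)\om(S(I')).
\]
Choose $l$ large, then $\eps$ small, then $\delta$ small. By doubling there is $c>0$ such that
\begin{equation}\label{eq:onestep}
\sum|I_j|\le\delta|I|\quad\Longrightarrow\quad\sum\om(S(I_j))\le(1-c)\,\om(S(I)).
\end{equation}
Now let $|E|\le(\delta/2)^n|I|$. For $1\le k\le n$ let $\mathscr G_k$ consist of the maximal dyadic $J\subset I$ with $|E\cap J|>(\delta/2)^k|J|$. Such a $J$ has $|E\cap J|\le2(\delta/2)^k|J|$, so the arcs of $\mathscr G_{k-1}$ inside it have total length at most $\delta|J|$. Each $I_j$ lies in an arc of $\mathscr G_1$. Iterating \eqref{eq:onestep} gives $\sum\om(S(I_j))\le(1-c)^{n-1}\om(S(I))$, which is \eqref{eq:Ainf}.
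\end{proof}

\subsection{Recovering a function from its Volterra transforms}
For an arc $I$ with $|I|\le1/2$ and an integer $m\ge0$ put
\[
\phi_I(z)=\frac{\overline{\xi_I}z-|a_I|}{1-\overline{a_I}z},\qquad g_{I,m}(z)=\int_0^{\phi_I(z)}t^m(1+t)^Mdt .
\]
Since $1+\phi_I=(1+\overline{\xi_I}z)\psi_I$, we have
\begin{equation}\label{eq:atoms}
\|g_{I,m}\|_\infty\lesssim1,\qquad|g_{I,m}'|\lesssim|I|^{-1}|\psi_I|^3 .
\end{equation}

\begin{lemma}\label{lem:test}
For every $\eps>0$ there is an integer $n$ such that
\[
m_I(F)\le n\sum_{m=0}^n|T_{g_{I,m}}F(z)|+\eps F^\#(a_I)
\]
for all $F\in\Hol$, all arcs with $|I|\le1/2$, and all $z\in S(I)$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails for each $n$, for some $F_n,I_n,z_n$. Normalize so that $F_n^\#(a_{I_n})=1$. Put $H_n=F_n\circ\phi_{I_n}^{-1}$, $x_n=\phi_{I_n}(0)\in(-1,0)$ and $w_n=\phi_{I_n}(z_n)$. Then
\[
|H_n(t)|\le2^\tau(1-|t|)^{-\tau},\qquad|w_n-x_n|\ge|z_n\psi_{I_n}(z_n)|\gtrsim1 .
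\]
Moreover $\eps\le m_{I_n}(F_n)\lesssim1$, and the sets $\phi_{I_n}(Q(I_n))$ lie in a fixed compact subset of $\D$. Along a subsequence, $H_n\to H\not\equiv0$ locally uniformly, $x_n\to x$ and $w_n\to w\ne x$. For each fixed $m$,
\[
T_{g_{I_n,m}}F_n(z_n)=\int_{x_n}^{w_n}t^m(1+t)^MH_n(t)\,dt\longrightarrow0 .
\]
By linearity the same holds with $t^m$ replaced by $t^m(w_n-t)^M$. Since $M\ge\tau$, the new integrands are uniformly bounded on the paths $[x_n,0]\cup[0,w_n]$. Dominated convergence gives
\[
\int_\gamma t^m(w-t)^M(1+t)^MH(t)\,dt=0\qquad(m\ge0),
\]
where $\gamma$ is $[x,0]\cup[0,w]$ with any retraced part removed. As $w\ne x$, this is a non-degenerate Jordan arc. The polynomials are dense in $C(\gamma)$, so $H=0$ on $\gamma\cap\D$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:be}
Under \textup{(R)} or \textup{(D)}, {\sf b)} implies {\sf e)}.
\end{proposition}

\begin{proof}
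By Theorem~\ref{thm:dich}, $\|T_g\|\lesssim\|g\|_{BMOA}$. Integrating Lemma~\ref{lem:test} over $S(I)$ and using \eqref{eq:atoms}, we obtain for $|I|\le1/2$ that
\begin{equation}\label{eq:tested}
\bigl(|F(a_I)|-\eps F^\#(a_I)\bigr)\,\om(S(I))^{1/p}\le C_\eps\|F\|_p .
\end{equation}
Under (R) we have $\kappa^\#\lesssim\kappa$. Take $F$ with $\|F\|_p\le1$ and $|F(a_I)|\ge\kappa(a_I)/2$, and take $\eps$ small. This gives {\sf e)} for $|z|\ge1/2$, and $\kappa$ is bounded on the remaining disc.

Under (D) let $F$ be a polynomial, so that
\[
\Lambda=\sup_{|I|\le1/2}|F(a_I)|\,\om(S(I))^{1/p}<\infty .
\]
By the maximum principle, $|F(w)|\lesssim\Lambda\,\om(S(w))^{-1/p}$ on all of $\D$. By \eqref{eq:incl} and doubling, $F^\#(a_I)\lesssim\Lambda\,\om(S(I))^{-1/p}$. For small $\eps$, \eqref{eq:tested} gives $\Lambda\lesssim\|F\|_p$. So {\sf e)} holds for polynomials.

If polynomials $P_k$ converge to $f$ in $A^p_\om$, they therefore converge locally uniformly. The limit agrees with $f$ on a set of positive area, hence everywhere. Thus {\sf e)} holds for $f$.
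\end{proof}

\subsection{From the weak type estimate to the maximal theorem}
In this subsection we assume that $\om\in\Ai$ and that \eqref{eq:weak} holds. Consider the estimate
\begin{equation}\label{eq:window}
\int_{\{\lambda<N_0F\le2^L\lambda\}}(N_0F)^p\,\om\,dA\le CL^{\nu p}\|F\|_p^p+\tfrac12\|N_0F\|_p^p,
\end{equation}
required for all $F\in A^p_\om$, $\lambda>0$ and integers $L\ge1$. By \eqref{eq:weak} it holds with $\nu=1/p$. The next lemma uses Khintchine's inequality, in the manner of Luecking \cite{Lu}.

\begin{lemma}\label{lem:half}
If {\sf b)} holds, then \eqref{eq:window} holds with $\nu=1/2$.
\end{lemma}

\begin{proof}
For $0\le i<L$ take the maximal dyadic arcs with $m_I(F)>2^i\lambda$. Let $\mathscr F$ be the union of these $L$ disjoint families, with $\T$ removed. On the set of integration in \eqref{eq:window}, Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:dom}
\tfrac12N_0F\le m_\T(F)+n\sum_{m=0}^n\Bigl(\sum_{I\in\mathscr F}|T_{g_{I,m}}F|^2\Bigr)^{1/2}+\eps N^\#F .
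\end{equation}
Let $g=\sum\pm g_{I,m}$, the sum being over a finite part of $\mathscr F$. We claim that $g$ has $BMOA$ seminorm $\lesssim L^{1/2}$.

The sum of $|I|^{-1}|\psi_I(z)|^3$ over the dyadic arcs of length $\ell$ is $\lesssim\ell/(\ell+1-|z|)^2$. So the sum over $\Dy$ is $\lesssim(1-|z|)^{-1}$, and \eqref{eq:atoms} gives
\[
(1-|z|)|g'(z)|^2\lesssim\sum_{I\in\mathscr F}|I|^{-1}|\psi_I(z)|^3 .
\]
Integrate over a square $S(I_0)$ the terms coming from one disjoint family. The arcs longer than $I_0$ contribute $\lesssim|I_0|$ in total. Each shorter arc $I$ contributes $\lesssim|I|$ if $I\subset5I_0$, and $\lesssim|I||I_0|^2/\operatorname{dist}(I,I_0)^2$ otherwise. The total is $\lesssim|I_0|$. Thus $(1-|z|)|g'|^2dA$ is a Carleson measure of norm $\lesssim L$, which proves the claim.

Averaging $\|T_gF\|_p^p\lesssim L^{p/2}\|F\|_p^p$ over the signs, we see that each square function in \eqref{eq:dom} has norm $\lesssim L^{1/2}\|F\|_p$. Also $m_\T(F)\lesssim\|F\|_p$ by \eqref{eq:weak}. It remains to use \eqref{eq:sharp} and to fix $\eps$ small.
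\end{proof}

The following is the key step. Analytic truncation at the level sets of a maximal function by means of $\overline\partial$ is an idea of Jones \cite{Jo}. Here the truncation is spread over $L$ levels, which makes the correction small.

\begin{proposition}\label{prop:improve}
If \eqref{eq:window} holds for some $0<\nu<1$, then {\sf c)} holds.
\end{proposition}

\begin{proof}
Let $f\in A^p_\om$, $f\ne0$, and $\Phi=N^\#f$. By \eqref{eq:weak}, $\Phi\in L^q_\om$ for $q<p$. The function $\Phi$ has a constant value $\Phi_I$ on each $Q(I)$, $I\in\Dy$, and $\Phi\ge\Phi_I$ on $S(I)$. Put $n_I=\lceil\log_2\Phi_I\rceil$. Since $\log f^\#$ is hyperbolically Lipschitz, $|n_I-n_J|\le C_0$ for neighbours.

Fix an integer $L\ge2C_0+2$. No implicit constant below depends on $L$. For integers $i,j$ put
\[
E_i=\{\Phi>2^i\},\quad\alpha_j=\sum_{|i-j|\le5L}2^{ip}\om(E_i),\quad b_j=\int_{E_{j-3L}\setminus E_{j+3L}}|f|^p\om\,dA .
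\]

\emph{Step 1: cut-off functions.} Define
\[
\chi_j=\sum_{I\in\Dy}\min\Bigl\{1,\Bigl(2-\frac{|n_I-j|}L\Bigr)_+\Bigr\}\,\eta_I .
\]
On $Q(I)$ we have $\chi_j=1$ if $|n_I-j|\le L/2$, and $\chi_j=0$ if $|n_I-j|\ge3L$. Hence $\|\chi_jf\|_p^p\le b_j$, and
\begin{equation}\label{eq:cut}
N_0(\chi_jf)\le\min(\Phi,2^{j+3L})\one_{E_{j-3L}},\qquad\|N_0(\chi_jf)\|_p^p\lesssim\alpha_j .
\end{equation}

\emph{Step 2: analytic correction.} Each $E_i$ is a disjoint union of maximal dyadic squares $S(I)$. Let $\mathscr E_i$ be the union of the corresponding families $\mathscr E(I)$. On $Q(I)$ we have $|\nabla\chi_j|\lesssim(L|I|)^{-1}$, and $\nabla\chi_j=0$ unless $|n_I-j|<3L$ and $I$ has a neighbour $J$ with $n_J\ne n_I$. If $J,J'$ are neighbours and $n_{J'}<n_J$, then $J\in\mathscr E_{n_J-1}$ by \eqref{eq:edge}. Since $|f|\le\Phi$, it follows that
\[
|f\,\overline\partial\chi_j|\lesssim\frac1L\sum_{|i-j|\le5L}2^i\sum_{J\in\mathscr E_i}|J|^{-1}\one_{\widetilde Q(J)},
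\]
where $\widetilde Q(J)$ is the union of the $Q(J')$ over the neighbours $J'$ of $J$, including $J$. The right side is integrable for $dA$. The function
\[
v_j(z)=\int_\D\frac{f(w)\,\overline\partial\chi_j(w)}{z-w}\Bigl(\frac{1-|w|^2}{1-\overline wz}\Bigr)^MdA(w)
\]
solves $\overline\partial v_j=f\,\overline\partial\chi_j$, so $F_j=\chi_jf-v_j$ is analytic. We have $\int_{\widetilde Q(J)}|z-w|^{-1}dA(w)\lesssim|J|$ and $N_0\psi_J\lesssim|\psi_J|$. Therefore
\[
N_0v_j\lesssim\frac1L\sum_{|i-j|\le5L}2^i\sum_{J\in\mathscr E_i}|\psi_J|^M .
\]
By Lemma~\ref{lem:ap}, in estimating the norm we may replace $|\psi_J|^M$ by $\one_{S(J)}$. Let $E_{i,l}$ be the union of the $S(J)$, $J\in\mathscr E_i$, with $J$ exactly $l$ generations below its maximal arc. Then $\om(E_{i,l})\lesssim2^{-l\theta}\om(E_i)$ by \eqref{eq:Ainf}, and $\sum_i2^i\one_{E_{i,l}}\le2\max_i2^i\one_{E_{i,l}}$. The terms with a given $l$ thus have norm $\lesssim L^{-1}(2^{-l\theta}\alpha_j)^{1/p}$. Summing over $l\ge0$ gives
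\begin{equation}\label{eq:error}
\|N_0v_j\|_p^p\lesssim L^{-p}\alpha_j .
\end{equation}
In particular $\|N_0F_j\|_p<\infty$ and $\|F_j\|_p^p\lesssim b_j+L^{-p}\alpha_j$.

\emph{Step 3: use of \eqref{eq:window}.} By \eqref{eq:cut}, $N_0F_j\le2N_0v_j$ outside $E_{j-3L}$, and also where $N_0F_j>2^{j+4L}$. The part of $E_{j-3L}$ where $N_0F_j\le2^{j-4L}$ contributes at most $2^{-Lp}\alpha_j$ to $\|N_0F_j\|_p^p$. So the complement of $\{2^{j-4L}<N_0F_j\le2^{j+4L}\}$ contributes $\lesssim L^{-p}\alpha_j$. Apply \eqref{eq:window} with $8L$ in place of $L$, and absorb its last term. With \eqref{eq:error} we obtain
\begin{equation}\label{eq:piece}
\|N_0(\chi_jf)\|_p^p\lesssim L^{\nu p}b_j+L^{(\nu-1)p}\alpha_j .
\end{equation}

\emph{Step 4: summation.} Let $0<\sigma\le\min(1/L,p/2)$ and $q=p-\sigma$. By \eqref{eq:sharp} and H\"older's inequality,
\[
\|\Phi\|_q^q\lesssim\|N_0f\|_q^q\le\Bigl(\int(N_0f)^p\Phi^{-\sigma}\om\,dA\Bigr)^{q/p}\bigl(\|\Phi\|_q^q\bigr)^{\sigma/p}.
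\]
Hence $\|\Phi\|_q^q\lesssim\int(N_0f)^p\Phi^{-\sigma}\om\,dA$. Given $\zeta$, choose $I\in\Dy$ with $\zeta\in S(I)$ and $N_0f(\zeta)=m_I(f)$. There are at least $L$ integers $j$ with $|j-n_I|\le L/2$. For each of them, $N_0f(\zeta)\le N_0(\chi_jf)(\zeta)$ and $\Phi(\zeta)^{-\sigma}\le2\cdot2^{-j\sigma}$. Thus
\[
L\|\Phi\|_q^q\lesssim\sum_j2^{-j\sigma}\|N_0(\chi_jf)\|_p^p .
\]
Since $\sigma L\le1$, we have $\sum_j2^{-j\sigma}\alpha_j\lesssim L\|\Phi\|_q^q$ and
\[
\sum_j2^{-j\sigma}b_j\lesssim L\int|f|^p\Phi^{-\sigma}\om\,dA\le L\|f\|_q^q .
\]
So \eqref{eq:piece} yields
\[
\|\Phi\|_q^q\le CL^{\nu p}\|f\|_q^q+CL^{(\nu-1)p}\|\Phi\|_q^q,
\]
with $C$ independent of $f$, $L$ and $q$. Fix $L$ so large that the last term, which is finite, can be absorbed. Letting $q\to p$ gives $\|\Phi\|_p\lesssim\|f\|_p$, and {\sf c)} follows.
\end{proof}

\subsection{Radicality and the description of the symbols}
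Assume here that $\om\in\Ai$ and that {\sf c)} and {\sf d)} hold.

\begin{proof}[Proof of \eqref{eq:rad}]
Put $h=T_{g^n}f$. Fix a smooth compactly supported function $\rho\ge0$ on $\mathbb C$ with $\rho(w)=|w|^2$ for $|w|\le1$. Then
\[
\Delta\bigl(\rho(g)|f|^2\bigr)\ge4|fg'|^2\one_{\{|g|\le1\}}-C|fg'|^2\one_{\{|g|>1\}}-C|fg'||f'| .
\]
Where $|g|>1$ we have $|fg'|\le|(T_{g^m}f)'|\le|h'|$. So for a large constant $C_1$, the function $U=\rho(g)|f|^2+C_1(|f|^2+|h|^2)$ satisfies
\[
\Delta U\ge|fg'|^2\one_{\{|g|\le1\}}+|h'|^2\ge m^{-2}|(T_{g^m}f)'|^2,\qquad0\le U\lesssim|f|^2+|h|^2 .
\]
By {\sf d)}, \eqref{eq:areas}, Lemma~\ref{lem:sub} and {\sf c)},
\begin{equation}\label{eq:add}
\|T_{g^m}f\|_p\lesssim\|f\|_p+\|T_{g^n}f\|_p .
\end{equation}
Replace $g$ by $tg$ and optimize over $t>0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:desc}]
Write $c_J=c_J(g)$ and $\Sigma(I)=\sum_{J\subset I}c_J\,\om(S(J))$, all arcs being dyadic. By doubling, the right side of \eqref{eq:desc} is comparable to $B=\sup_I\Sigma(I)/\om(S(I))$.

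We have $c_J(T_gf)\le m_J(f)^2c_J$. Apply Lemma~\ref{lem:good} with $\mu(J)=\om(S(J))$, $x_J=m_J(f)^2c_J$ and $y_J=B^{1/2}m_J(f)$. With {\sf c)}, {\sf d)} and \eqref{eq:areas}, this gives $\|T_g\|^2\lesssim B$.

Conversely, testing $T_g$ on $\psi_I^M$ gives
\[
\int\Bigl(\sum_{J\subset I}c_J\one_{S(J)}\Bigr)^{p/2}\om\,dA\lesssim\|T_g\|^p\,\om(S(I)).
\]
Let $I_j\subset I$ be the maximal arcs with $\sum_{I_j\subset J\subset I}c_J>C\|T_g\|^2$. If $C$ is large, Chebyshev's inequality gives $\sum\om(S(I_j))\le\frac12\om(S(I))$. Also
\[
\Sigma(I)\le C\|T_g\|^2\om(S(I))+\sum_j\Sigma(I_j).
\]
Iterating this on finite partial sums gives $B\le2C\|T_g\|^2$.
\end{proof}

\subsection{End of the proof}
Clearly {\sf c)} implies {\sf e)}. So does {\sf d)}. Indeed, if $\zeta\in S(I)$, then $\Gamma(\zeta)\supset Q(I)\cup Q(2I)$, which contains the disc $|z-a_I|<|I|/4$. Hence $h=f\cdot(z-a_I)/(1-\overline{a_I}z)$ satisfies $\|h\|_p\le\|f\|_p$ and $\Ar h\gtrsim|I||h'(a_I)|\gtrsim|f(a_I)|$ on $S(I)$.

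Thus either of {\sf c)} and {\sf d)} gives $\om\in\Ai$ by Proposition~\ref{prop:point}, and they are equivalent by Proposition~\ref{prop:cald}. They imply \eqref{eq:desc} and \eqref{eq:rad}, and hence {\sf a)}.

Theorem~\ref{thm:dich} gives {\sf a)}$\Rightarrow${\sf b)}. Propositions~\ref{prop:be} and~\ref{prop:point}, Lemma~\ref{lem:half} and Proposition~\ref{prop:improve} give {\sf b)}$\Rightarrow${\sf c)}. Finally, if $p>1$, then {\sf e)} gives \eqref{eq:window} with $\nu=1/p<1$, and hence {\sf c)}. \qed

\section{Proof of Theorem \ref{thm:geo}}\label{sec:geo}

If {\sf a)} holds, then $\om\in\Ai$ by Proposition~\ref{prop:point}. Since $|f(rz)|\le Nf(z)$, dominated convergence shows that the dilates of $f\in A^p_\om$ converge to $f$. So the polynomials are dense. For the converse we need a two constants estimate.

\begin{lemma}\label{lem:two}
For every large absolute constant $R$ and every $\delta>0$ there is $h>0$ with the following property. Let $\mathscr J$ be a finite family of disjoint dyadic subarcs of $I\in\Dy$, of total length at least $\delta|I|$. Let $f\in\Hol$ and $0<\eps<1$. Assume that, for each $J\in\mathscr J$, $m_J(f)\le\eps$ and $N_Rf\le1$ somewhere on $S(J)$. Then $m_I(f)\le\eps^h$.
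\end{lemma}

\begin{proof}
Write $\xi_J=e^{ix_J}$ with $0<x_J<2\pi$, and consider
\[
G=\Bigl\{x+iy:\ |x-x_I|<8|I|,\ \ \min_{J\in\mathscr J}\bigl(|J|+|x-x_J|\bigr)<y<20|I|\Bigr\}.
\]
This is a chord-arc domain with an absolute constant. For $w\in\overline G$, the point $e^{iw}$ is at bounded hyperbolic distance from some $Q(J')$ with $J\subset J'\subset I$ and $J\in\mathscr J$. So $|f(e^{iw})|\le1$ on $\overline G$.

Over the interval $|x-x_J|\le|J|$, the lower boundary of $G$ has height between $|J|$ and $2|J|$. There $e^{iw}$ is at bounded distance from $Q(J)$, and the three circles theorem gives $|f(e^{iw})|\le\eps^{h_1}$ for an absolute $h_1>0$. This part of $\partial G$ has length at least $2\delta|I|$.

By Lavrentiev's theorem, harmonic measure and arc length on the boundary of a chord-arc domain are $A_\infty$-equivalent, quantitatively \cite{JK}. So this part has harmonic measure at least $h_2(\delta)>0$ at each point of the disc $|w-x_I-16i|I||\le|I|$. On that disc $|f(e^{iw})|\le\eps^{h_1h_2}$. Its image contains a hyperbolic disc of fixed radius at bounded distance from $Q(I)$. Another application of the three circles theorem ends the proof.
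\end{proof}

Now let $\om\in\Ai$, with the polynomials dense, so that (D) holds. We shall take $p_0>1$. By Theorem~\ref{thm:main} and the end of the proof of Proposition~\ref{prop:be}, it is enough to prove {\sf e)} for a polynomial $f$.

Choose $\delta$ so that $\sum|I_j|\le\delta|I|$ implies $\sum\om(S(I_j))\le\frac14\om(S(I))$ in \eqref{eq:Ainf}. Take $R,h$ from Lemma~\ref{lem:two}. Let $0<\eps<1$ and $K=\eps^{-h}$. Given $\lambda>0$, let $I\in\Dy$ be maximal with $m_I(f)>\lambda$. Let $\RR$ be the tree of those $J\subset I$ for which $S(J)$ meets $\{N_Rf\le K\lambda\}$, and put
\[
V=\bigcup\{S(J):J\in\RR,\ m_J(f)\le\eps K\lambda\}.
\]
Since $m_I(f/(K\lambda))>\eps^h$, Lemma~\ref{lem:two} shows that the maximal arcs in this union have total length at most $\delta|I|$. Hence
\begin{equation}\label{eq:V}
\om(V)\le\tfrac14\om(S(I)).
\end{equation}

\emph{Case {\sf ii)}.} By the Schwarz--Pick lemma there is an absolute $\eps<1$ such that $m_J(f)\le\eps K\lambda$ whenever some $\zeta\in Q(J)$ has $N_Rf(\zeta)\le K\lambda$ and $|f(\zeta)|\le K\lambda/2$. With this $\eps$, sum \eqref{eq:V} over $I$ and use \eqref{eq:aperture} to get
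\[
\tfrac34\om(N_0f>\lambda)\le C\om(N_0f>K\lambda)+\om(|f|>\lambda/2).
\]
Here $C$ and $K>1$ do not depend on $p$, and $N_0f$ is bounded. As soon as $CK^{-p}\le1/2$ we obtain $\|N_0f\|_p\lesssim\|f\|_p$, and hence {\sf e)}.

\emph{Case {\sf i)}.} We first check that
\begin{equation}\label{eq:top}
m_J(F)^p\,\om(Q(J))\lesssim\|F\|_p^p\qquad(F\in A^p_\om,\ J\in\Dy).
\end{equation}
For weights of bounded hyperbolic oscillation this follows from subharmonicity. Under (R), a function of norm one with modulus at least $\kappa(w)/2$ at $w$ has, by Cauchy's estimates, modulus at least $\kappa(w)/4$ on a hyperbolic disc $\Delta$ of fixed radius about $w$. So $\kappa(w)^p\om(\Delta)\le4^p$. Boundedly many such discs cover $Q(J)$, and \eqref{eq:top} follows.

Let $H=\max(|f|,\M(|f|^p)^{1/p})$, let $0<\gamma\le\eps/2$, and put
\[
E=\bigl(S(I)\cap\{N_Rf\le K\lambda,\ H\le\gamma\lambda\}\bigr)\setminus V .
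\]
If $Q(J)$ meets $E$, then $J\in\RR$ and $m_J(f)>\eps K\lambda$, while $|f|\le\gamma\lambda$ somewhere on $Q(J)$. Thus $e_J(f)\gtrsim\eps K\lambda$. Moreover, \eqref{eq:top} for $f\psi_J^M$ and \eqref{eq:loc} give $\om(Q(J))\lesssim(\gamma/\eps)^p\om(S(J))$.

By \eqref{eq:tree} for $U=|f|^2$, Lemma~\ref{lem:good} applies with $\mu(J)=|J|$, $x_J=e_J(f)^2\one_\RR(J)$ and $y_J=CK\lambda\one_\RR(J)$. For $s=2$ it gives $\sum_{J\in\RR}e_J(f)^2\om(S(J))\lesssim K^2\lambda^2\om(S(I))$. Therefore
\[
\om(E)\lesssim(\gamma/\eps)^p\,\eps^{-2}\,\om(S(I)).
\]
Choose $\gamma=\gamma(\eps)$ so that $\om(E)\le\frac14\om(S(I))$. Together with \eqref{eq:V} and \eqref{eq:aperture}, this gives
\[
\tfrac12\om(N_0f>\lambda)\le C\om(N_0f>K\lambda)+C(\gamma\lambda)^{-p}\|f\|_p^p,
\]
with $C$ independent of $\eps$. Take $\eps$ so small that $CK^{-p}\le1/4$. The quantity $\sup_\lambda\lambda^p\om(N_0f>\lambda)$ is finite, so it is $\lesssim\|f\|_p^p$. By doubling, {\sf e)} follows. \qed

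\section{Further results for some classes of weights}\label{sec:further}

\subsection{Conformal weights and John domains}

\begin{corollary}\label{cor:john}
Let $0<p<\infty$, and let $\om=|e^u|(1-|z|)^\alpha$ be a weight, with $u\in\mathscr B$ and $\alpha>-1$. Then {\sf a)} holds if and only if
\begin{equation}\label{eq:reg}
\om(S(I))\lesssim\om(Q(I)),
\end{equation}
and in that case $\TT=\mathscr B$. In particular, let $\varphi$ map $\D$ conformally onto a domain $\Omega$ of finite area, and let $\om=|\varphi'|^2$. Then {\sf a)} holds if and only if $\Omega$ is a John domain.
\end{corollary}

\begin{proof}
Multiplication by $e^{u/p}$ identifies $A^p_\om$ with a standard weighted Bergman space. Hence $\kappa(a_I)^{-p}\simeq\om(Q(I))$. So (R) holds, and {\sf e)} is \eqref{eq:reg}. Conversely, \eqref{eq:reg} and subharmonicity give
\[
\|N_0f\|_p^p\le\sum_{I\in\Dy}m_I(f)^p\om(S(I))\lesssim\sum_{I\in\Dy}m_I(f)^p\om(Q(I))\lesssim\|f\|_p^p .
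\]
Thus {\sf c)} holds, and \eqref{eq:desc} reduces to the Bloch seminorm.

Now let $\om=|\varphi'|^2$. By Koebe's theorem, $\log\varphi'\in\mathscr B$ and $\om(Q(I))\simeq|I|^2|\varphi'(a_I)|^2$. By \cite[Theorem 5.2]{Po}, the John property is equivalent to each of the conditions
\[
\operatorname{diam}\varphi(S(I))\lesssim|I||\varphi'(a_I)|,\qquad\frac{(1-s)|\varphi'(s\xi)|}{(1-r)|\varphi'(r\xi)|}\lesssim\Bigl(\frac{1-s}{1-r}\Bigr)^{c},
\]
the second for some $c>0$ and all $0\le r<s<1$, $\xi\in\T$. The first implies \eqref{eq:reg}. Conversely, \eqref{eq:reg} gives $\om(S(J))\le(1-1/C)\om(S(I))$ for each half $J$ of $I$, and iteration yields the second.
\end{proof}

The sufficiency of \eqref{eq:reg} can also be obtained from \cite{AC,APR}. The new point is that radicality forces it.

For an explicit failure take $\om(z)=|(1-z)\log\frac4{1-z}|^{-2}$. Here
\[
\om(S(I))\lesssim\log(e/|I|)\,\om(Q(I)),
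\]
and this is sharp for arcs centred at $1$. So \eqref{eq:reg} fails. On the other hand $|T_zf|\lesssim\sup_{I\in\Dy}|I|^{1/2}m_I(f)\one_{S(I)}$, so $z\in\TT$. By Theorems~\ref{thm:main} and~\ref{thm:dich}, for every $p$ there is $g$ in the disc algebra with $T_{g^2}$ bounded and $T_g$ unbounded on $A^p_\om$.

\subsection{Radial weights}
Lemmas~\ref{lem:good} and~\ref{lem:sub} hold, with the same proofs, when $\om\,dA$ is replaced by arc length on $\T$ and $S(I)$ by $I$. With the classical maximal and area theorems, the proof of \eqref{eq:add} then gives that inequality for the $H^p$ norm. Apply it to the dilates of $f$ and $g$, and integrate in the radius. We obtain \eqref{eq:rad} for every radial weight, with a constant depending only on $p$, $m$ and $n$. This contains Theorem~\ref{thm:A}.

\subsection{Weights satisfying neither (R) nor (D)}

\begin{proposition}\label{prop:example}
There is a bounded weight $\om$, bounded below on compact sets, such that $\mathscr B\subset\mathcal T(A^1_\om)$ and $\mathcal T(A^1_\om)$ does not have the radicality property.
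\end{proposition}

\begin{proof}
Let $\ell(z)=\log\frac1{1-z}$, $g=\ell\sin\ell$ and $x_n=1-e^{-\pi n}$. Then $|(g^2)'(z)|\lesssim(1-|z|)^{-2}$, $g(x_n)=0$ and $|g'(x_n)|=\pi n/(1-x_n)$. For $n\ge1$ choose $t_n<(1-x_n)^2/4$ so small that $|(g^2)'|\le1$ and $|g'|\ge n/(1-x_n)$ on the disc $|z-x_n|<4t_n$. For $s_n<t_n$ to be chosen, put
\begin{align*}
K_n&=\{re^{ix}:x_n\le r<x_n+t_n,\ |x|<s_n\},\\
H_n&=\{re^{ix}:x_n+t_n\le r<x_n+2t_n,\ |x|<s_n\},
\end{align*}
and $K_0=H_0=\emptyset$. Let $\om(z)=e^{-1/(1-|z|)}w(z)$, where
\[
w=\begin{cases}\eps_n&\text{on }H_n\text{ and on }\{x_{n-1}\le|z|<x_n\}\setminus(K_{n-1}\cup H_{n-1}),\\ \eps_nt_n/(1-x_n)&\text{on }K_n .\end{cases}
\]
Here $\eps_1=1$ and $0<\eps_{n+1}\le\eps_nt_n$.

The tail $\widehat\om(r\xi)=\int_r^1\om(s\xi)\,ds$ is at most $(1-r)^2\om(r\xi)$ outside $\bigcup K_n$, and at most $3(1-x_n)\om(r\xi)$ on $K_n$. So $|h'|\widehat\om\lesssim\om$ if $h\in\mathscr B$ or $h=g^2$. Fubini's theorem on each radius, with subharmonicity near the origin, shows that these $T_h$ are bounded on $A^1_\om$.

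We choose $s_n$ and $\eps_{n+1}$ inductively. Let $c=x_n+t_n/2$. Consider the continuous function equal to $(z-c)^{-2}$ on $\{|z|\le x_n\}$ and to $(x_n-c)^{-2}$ on $[x_n,x_n+2t_n]$. By Mergelyan's theorem we may approximate it by a real polynomial $q$ so closely that $q>0$ on the segment and $P=(z-c)^2q$ has $\operatorname{Re}P\ge1/2$ on the disc.

Take $f=e^{-\Lambda P}$ and $s_n=\Lambda^{-2}$, and let $\Lambda\to\infty$. The integral $\mathcal I=\int_{x_n}^{x_n+t_n}f(r)\,dr$ has order $\Lambda^{-1/2}$ and concentrates at $c$. The function $f$ is exponentially small on $\{|z|\le x_n\}\cup H_n$, and $f(z)/f(|z|)\to1$ uniformly on $K_n$. So for large $\Lambda$,
\[
\int_{\{|z|<x_n\}\cup K_n\cup H_n}|f|\,\om\,dA\lesssim\frac{\mathcal I\,\om(H_n)}{1-x_n},\qquad|T_gf|\ge\frac{n\,\mathcal I}{2(1-x_n)}\ \text{ on }H_n,
\]
with an absolute implicit constant. Fix such a $\Lambda$. Then take $\eps_{n+1}$ so small that the rest of the disc contributes at most $\mathcal I\om(H_n)$ to $\|f\|_1$. It follows that $\|T_g\|\gtrsim n$ for every $n$, so $g\notin\mathcal T(A^1_\om)$.
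\end{proof}

\end{document}
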